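\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[A short proof of the sampling theorem on graphs]
{A short proof of the sampling theorem for Paley-Wiener spaces on
combinatorial graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Combinatorial graph, Laplace operator, Paley-Wiener space,
uniqueness set, frame, Poincar\'e inequality.}
\subjclass{42C15, 05C50, 94A20}

\begin{abstract}
A short proof is given of Pesenson's sampling theorem on
combinatorial graphs. Uniqueness and reconstruction by a frame are
both read off from one two-sided estimate of the energy of a function
that vanishes on the sampling set. The argument treats finite- and
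infinite-dimensional Paley-Wiener spaces together and needs a weaker
separation hypothesis. An example shows that in the one borderline
case where it produces no frame, the assertion as originally printed
is false.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The purpose of this paper is to prove the main sampling theorem of
Pesenson \cite[Theorem 1.2]{Pes} directly from the definitions.

The model for that theorem is classical. A function
$f\in L_{2}(\mathbb{R})$ with spectrum in a fixed interval is
determined by its values on a sufficiently dense sequence
$\{x_{j}\}$. When the $\ell_{2}$-norm of the samples is equivalent to
the norm of $f$ (the Plancherel-Polya inequalities), the theory of
Duffin and Schaeffer \cite{DS} provides a frame $\{\Theta_{j}\}$ with
$f=\sum_{j}f(x_{j})\Theta_{j}$.

This scheme was carried over to graphs in \cite{Pes}. The erratum
\cite{Err} restricted the Plancherel-Polya step to finite-dimensional
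Paley-Wiener spaces, and Giannoni \cite{Gi} later supplied that step
in infinite dimensions under a uniform Poincar\'e inequality. Other
sampling inequalities on infinite graphs were obtained from
partitions into layers in \cite{FP}, from Dirichlet eigenvalues and a
large coupling limit in \cite{LSS}, and from local Poincar\'e
inequalities in \cite{LS}.

We now fix the notation and state the results. Let $G=(V(G),E(G))$ be
a simple connected graph, finite or countable, with at least two
vertices and with degrees bounded by $d(G)=\sup_{v}d(v)<\infty$. The
space of square-summable complex functions on $V(G)$ is denoted by
$L_{2}(G)$, its standard basis by $\{\delta_{v}\}$, and the subspace
of functions vanishing outside a set $S$ by $L_{2}(S)$. The Laplace
operator \cite{Ch}
\begin{equation}\label{lap}
\LL f(v)=f(v)-\sum_{u\sim v}\frac{f(u)}{\sqrt{d(u)d(v)}}
\end{equation}
is bounded and self-adjoint, and
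\begin{equation}\label{energy}
\langle\LL f,f\rangle=\sum_{\{u,v\}\in E(G)}
\left|\frac{f(u)}{\sqrt{d(u)}}-\frac{f(v)}{\sqrt{d(v)}}\right|^{2}.
\end{equation}
The least and greatest points of its spectrum are $\omega_{\min}$ and
$\omega_{\max}$.

\begin{defn}
For $\omega\geq0$ the Paley-Wiener space $PW_{\omega}(G)$ is the range
of the spectral projection $P=\mathbf{1}_{[0,\omega]}(\LL)$. A set
$U\subset V(G)$ is a \emph{uniqueness set} for this space if no
nonzero element of it vanishes on $U$. A family $\{\Theta_{u}\}$ in
$PW_{\omega}(G)$ is a \emph{frame} if there are $A,B>0$ such that
$$
A\|f\|^{2}\leq\sum_{u}|\langle f,\Theta_{u}\rangle|^{2}\leq
B\|f\|^{2},\qquad f\in PW_{\omega}(G).
$$
\end{defn}

\begin{defn}
Let $S$ be a finite nonempty proper subset of $V(G)$. Its boundary
$bS$ consists of the vertices outside $S$ that have a neighbor in $S$.
The graph $\Gamma(S)$ is obtained by gluing along $bS$ two copies of
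the graph induced on $\overline{S}=S\cup bS$. The smallest positive
eigenvalue of its Laplace operator is $\lambda_{1}(\Gamma(S))$.
\end{defn}

An edge with both ends in $bS$ may be given multiplicity two in
$\Gamma(S)$, or multiplicity one. Everything below holds under either
convention.

\begin{thm}\label{main}
Let $\omega\geq0$ and let $S=\bigcup_{j}S_{j}$ be a finite or
countable union of finite nonempty proper subsets of $V(G)$ such that
\begin{enumerate}
\item $\lambda_{1}(\Gamma(S_{j}))>\omega$ for every $j$;
\item the sets $S_{j}$ are disjoint and no edge joins two of them.
\end{enumerate}
Then $U=V(G)\setminus S$ is a uniqueness set for $PW_{\omega}(G)$. If,
moreover,
\begin{itemize}
\item[(a)] $\lambda:=\inf_{j}\lambda_{1}(\Gamma(S_{j}))>\omega$, or
\item[(b)] $PW_{\omega}(G)$ is finite dimensional,
\end{itemize}
then there is a frame $\{\Theta_{u}\}_{u\in U}$ in $PW_{\omega}(G)$
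for which
\begin{equation}\label{rec}
f=\sum_{u\in U}f(u)\Theta_{u},\qquad f\in PW_{\omega}(G).
\end{equation}
The series converges unconditionally in norm, and hence at every
vertex.
\end{thm}

Theorem 1.2 of \cite{Pes} assumes (1) and disjointness of the sets
$\overline{S}_{j}$, which is stronger than (2). It also assumes
$\omega_{\min}<\omega<\Omega_{G}=\sqrt{1+1/d(G)}$, which we do not
need. Its frame assertion is printed without (a) or (b). Case (b) is
the one to which the erratum \cite{Err} restricts the proof, and case
(a) is the one restored by \cite{Gi}. Condition (a) follows from (1)
whenever the sizes $|S_{j}|$ are bounded, since only finitely many
different graphs $\Gamma(S_{j})$ then occur. Our second result shows
that the printed assertion cannot be proved in the remaining case.

\begin{thm}\label{counter}
There are a connected graph $G$ with $d(G)=12$ and $\omega_{\min}=0$,
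and finite sets $S_{j}$ with disjoint closures $\overline{S}_{j}$ and
$\lambda_{1}(\Gamma(S_{j}))>1/18$ for all $j$, such that no frame in
$PW_{1/18}(G)$ satisfies \eqref{rec}, even pointwise.
\end{thm}

Let us compare our proof of Theorem \ref{main} with the shortest
earlier one known to us. In case (a) that proof has five stages: an
estimate $\|\varphi\|\leq\Lambda\|\LL\varphi\|$ on each $S_{j}$, by
reflection and eigenfunction expansion \cite[Theorem 3.3]{Pes}; its
extension to the union \cite[Lemma 3.7]{Pes}; the Bernstein
inequality; the Plancherel-Polya inequalities
\cite[Theorem 3.1]{Gi}; and the dual frame theorem \cite{DS}. We
estimate functions supported in $S$ rather than Paley-Wiener
functions, and we use $\langle\LL\varphi,\varphi\rangle$ rather than
$\|\LL\varphi\|$. A single eigenvector then has to be reflected, and
the three middle stages are replaced by the one line \eqref{key}. It
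says that $P$ is a strict contraction on $L_{2}(S)$, so a geometric
series gives \eqref{rec}. Only the spectral theorem is quoted.

The tools themselves are known. Odd reflection on $\Gamma(S)$ is
Pesenson's idea. The upper bound in \eqref{key} is a standard spectral
estimate; for $\omega=0$ and an indicator function it is used in
\cite[Section 3]{LSS} to bound a Dirichlet eigenvalue from above.
Recovery of missing values by a geometric series in a product of two
projections is the method of Donoho and Stark \cite{DoS}, also known
as the Papoulis-Gerchberg iteration. It appears for finite graphs in
\cite{NGSO}, \cite{TBD}. Our contribution is the short passage between
these steps, together with Theorem \ref{counter}.

Theorem \ref{main} is proved in Sections 2 and 3. Section 4, on which
that proof does not depend, treats the lattice $\mathbb{Z}$ and proves
Theorem \ref{counter}.

\section{A Poincar\'e inequality and uniqueness sets}

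\begin{lem}\label{refl}
If $S$ is a finite nonempty proper subset of $V(G)$, then
$$
\langle\LL\varphi,\varphi\rangle\geq
\lambda_{1}(\Gamma(S))\|\varphi\|^{2},\qquad \varphi\in L_{2}(S).
$$
\end{lem}

\begin{proof}
The minimum $\mu$ of $\langle\LL\varphi,\varphi\rangle$ on the unit
sphere of $L_{2}(S)$ is attained at an eigenvector $\psi$ of the
$S\times S$ block of $\LL$, so $\LL\psi=\mu\psi$ on $S$. We have
$\mu>0$: otherwise $\psi/\sqrt{d}$ is constant by \eqref{energy},
although it vanishes outside $S$.

Define $\Psi$ on $\Gamma(S)$ to be $\psi$ on one copy of $S$, $-\psi$
on the other, and $0$ on $bS$. Vertices of $S$ keep their neighbors
and degrees in each copy, so \eqref{lap} gives
$\LL_{\Gamma(S)}\Psi=\mu\Psi$ on both copies. The equation also holds
on $bS$, where $\Psi=0$ and the contributions of the two copies
cancel. Thus $\mu$ is a positive eigenvalue of $\LL_{\Gamma(S)}$, and
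$\mu\geq\lambda_{1}(\Gamma(S))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: uniqueness]
Write $\varphi\in L_{2}(S)$ as $\sum_{j}\varphi_{j}$ with
$\varphi_{j}\in L_{2}(S_{j})$. By (2),
$\langle\LL\varphi_{i},\varphi_{j}\rangle=0$ for $i\neq j$. Lemma
\ref{refl} on the left and the spectral theorem on the right give
\begin{equation}\label{key}
\sum_{j}\lambda_{1}(\Gamma(S_{j}))\|\varphi_{j}\|^{2}
\leq\langle\LL\varphi,\varphi\rangle
\leq\omega\|P\varphi\|^{2}
+\omega_{\max}\left(\|\varphi\|^{2}-\|P\varphi\|^{2}\right).
\end{equation}
If $\varphi$ also belongs to $PW_{\omega}(G)$, the right side equals
$\omega\sum_{j}\|\varphi_{j}\|^{2}$, and (1) forces every
$\varphi_{j}$ to be zero.
\end{proof}

\section{Reconstruction in terms of frames}

Let $Q$ be multiplication by the indicator function of $S$, and let
$T$ be the operator $PQ$ acting in $PW_{\omega}(G)$.

\begin{proof}[Proof of Theorem \ref{main}: reconstruction]
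We claim that $\|T\|<1$. In case (a) we have
$\omega<\lambda\leq\omega_{\max}$ by Lemma \ref{refl}, and \eqref{key}
gives
\begin{equation}\label{contr}
\|PQ\|^{2}\leq\frac{\omega_{\max}-\lambda}{\omega_{\max}-\omega}<1.
\end{equation}
In case (b), uniqueness gives $\|Tf\|\leq\|Qf\|<1$ on the unit sphere
of $PW_{\omega}(G)$, which is compact.

Hence $R=(I-T)^{-1}P=\sum_{k\geq0}T^{k}P$ is a bounded operator from
$L_{2}(G)$ to $PW_{\omega}(G)$. Put $\Theta_{u}=R\delta_{u}$. For
$f\in PW_{\omega}(G)$ we have $P(f-Qf)=(I-T)f$, so
$$
f=R(f-Qf)=R\sum_{u\in U}f(u)\delta_{u}=\sum_{u\in U}f(u)\Theta_{u},
$$
with unconditional convergence in norm. This is \eqref{rec}. Taking
the inner product with $f$, and using the Cauchy-Schwarz inequality
and $\langle f,\Theta_{u}\rangle=R^{*}f(u)$, we get the frame
inequalities
\[
\|f\|^{2}\leq\sum_{u\in U}|\langle f,\Theta_{u}\rangle|^{2}
\leq\|R\|^{2}\|f\|^{2}. \qedhere
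\]
\end{proof}

The same argument yields the other general result of the Introduction
of \cite{Pes}, its Theorem 1.1, in the stable form due to \cite{Gi}.

\begin{col}
Let $S\subset V(G)$ be nonempty and suppose that
$\|\varphi\|\leq\Lambda\|\LL\varphi\|$ for all $\varphi\in L_{2}(S)$.
If $0\leq\omega<1/\Lambda$, then $U=V(G)\setminus S$ is a uniqueness
set for $PW_{\omega}(G)$, and \eqref{rec} holds for some frame.
\end{col}

\begin{proof}
Here $\omega<1/\Lambda\leq\omega_{\max}$, and in place of \eqref{key}
we have
$$
\Lambda^{-2}\|\varphi\|^{2}\leq\langle\LL^{2}\varphi,\varphi\rangle
\leq\omega^{2}\|P\varphi\|^{2}
+\omega_{\max}^{2}\left(\|\varphi\|^{2}-\|P\varphi\|^{2}\right).
$$
Thus $\|PQ\|<1$, which is all that the construction of the frame
requires. Uniqueness follows from \eqref{rec}.
\end{proof}

\begin{rem}
The Plancherel-Polya inequalities are a by-product. Since
$\|QP\|=\|PQ\|$, in case (a) the estimate \eqref{contr} gives
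$$
\sum_{u\in U}|f(u)|^{2}\leq\|f\|^{2}\leq
\frac{\omega_{\max}-\omega}{\lambda-\omega}\sum_{u\in U}|f(u)|^{2},
\qquad f\in PW_{\omega}(G).
$$
The proof in \cite{Gi}, with $\Lambda=1/\lambda$, gives the larger
constant $(\omega_{\max}+\lambda)^{2}/(\lambda-\omega)^{2}$.
\end{rem}

\begin{rem}
Under (1) and (2) alone, $f$ can still be recovered from its samples.
Indeed, $\langle Tf,f\rangle=\|Qf\|^{2}$, so $0\leq T\leq I$, and by
uniqueness $1$ is not an eigenvalue of $T$. The spectral theorem gives
$T^{n}f\to0$, whence
$$
\sum_{k=0}^{n-1}T^{k}P\sum_{u\in U}f(u)\delta_{u}=f-T^{n}f
\longrightarrow f,\qquad f\in PW_{\omega}(G).
$$
What fails in Theorem \ref{counter} is only the stability of the
reconstruction.
\end{rem}

\section{Lattice $\mathbb{Z}$ and a graph built from trees}

We first illustrate the gain from condition (2). On $\mathbb{Z}$ the
Fourier transform turns $\LL$ into multiplication by $1-\cos\xi$.
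Take $U=m\mathbb{Z}$ with $m\geq2$, and let $S_{j}$ be the gaps of $U$.
Each $\Gamma(S_{j})$ is a cycle of length $2m$, so
$\lambda=1-\cos(\pi/m)$. Theorem \ref{main} therefore gives \eqref{rec}
for every band $|\xi|\leq a$ with $a<\pi/m$, which is the classical
Nyquist threshold. Here neighboring gaps share a boundary point. With
gaps of the same length and disjoint closures, the density of $U$
would be at least $2/(m+1)$ instead of $1/m$.

For Theorem \ref{counter} we use Friedman's theorem \cite{Fr} (see
also \cite[Theorem 1]{Bo}). It states that for fixed $r\geq3$ and
$\varepsilon>0$, a uniformly random simple $r$-regular graph on $N$
vertices, with $rN$ even, has second largest adjacency eigenvalue at
most $2\sqrt{r-1}+\varepsilon$ with probability tending to $1$ as
$N\to\infty$. Since $2\sqrt{6}<5$, there is $n_{0}\geq2$ such that for
each $n\geq n_{0}$ some simple $7$-regular graph $X_{n}$ on
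$11\cdot2^{n}$ vertices satisfies
\begin{equation}\label{exp}
\sum_{\{x,y\}\in E(X_{n})}(g(x)-g(y))^{2}\geq2\sum_{x}g(x)^{2}
\end{equation}
for every real function $g$ with $\sum_{x}g(x)=0$.

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{The graph.} For $n\geq n_{0}$ take eleven complete binary trees
of depth $n$. Join their roots pairwise, and place a copy of $X_{n}$
on their leaves. Call the result $H_{n}$. We keep the words root, leaf
and inner vertex (neither a root nor a leaf), and write $|v|$ for the
depth of $v$ in its tree.

Take two copies $H_{n}^{+}$ and $H_{n}^{-}$, and join each leaf to its
twin by a path of length two through a new vertex, called a midpoint.
This gives a graph $B_{n}$. To obtain $G$, join each $B_{n}$ to
$B_{n+1}$ by one edge between midpoints, using no midpoint twice. Then
$G$ is connected. Roots have degree $12$, inner vertices $3$, leaves
$9$, and midpoints at most $3$. Testing \eqref{energy} on
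$\sqrt{d}\,\mathbf{1}_{B_{n}}$ shows that $\omega_{\min}=0$.

The family $\{S_{j}\}$ consists of the sets $S_{n}^{\pm}$ of roots and
inner vertices of $H_{n}^{\pm}$, for both signs and all $n\geq n_{0}$.
Their closures are the disjoint graphs $H_{n}^{\pm}$, and $U$ consists
of the leaves and midpoints.

\emph{The eigenvalue condition.} In $\Gamma=\Gamma(S_{n}^{\pm})$ each
leaf has two parents and degree $2+7\kappa$, where $\kappa\in\{1,2\}$
is the multiplicity given to the edges of $X_{n}$. Let $g$ be a real
function on $\Gamma$ whose sum over the leaves is zero. If $g$ has the
value $a$ at a parent and $b$ at its child, write
$$
(a-b)^{2}=\tfrac{1}{3}a^{2}-\tfrac{1}{2}b^{2}+\tfrac{1}{6}(2a-3b)^{2}.
$$
Sum this over the tree edges of $\Gamma$. The first two terms give
$g(v)^{2}$ the coefficient $\frac23=\frac{12}{18}$ at a root,
$\frac23-\frac12=\frac{3}{18}$ at an inner vertex, and $-1$ at a leaf.
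Discarding the edges between roots and using \eqref{exp}, we obtain
\begin{multline*}
\sum_{\{x,y\}\in E(\Gamma)}(g(x)-g(y))^{2}
-\frac{1}{18}\sum_{v}d_{\Gamma}(v)g(v)^{2}\\
\geq\left(2\kappa-1-\frac{2+7\kappa}{18}\right)
\sum_{\text{leaves }v}g(v)^{2}
+\frac16\sum_{\text{tree edges}}(2a-3b)^{2}.
\end{multline*}
The coefficient in parentheses is at least $1/2$. So the right side
vanishes only if $g=0$ on the leaves and $2a=3b$ on every tree edge,
that is, only if $g=0$. By \eqref{energy}, applied on $\Gamma$ to
$\sqrt{d_{\Gamma}}\,g$, the operator $\LL_{\Gamma}-\frac{1}{18}I$ has
a positive definite quadratic form on a subspace of codimension one.
Hence $\LL_{\Gamma}$ has at most one eigenvalue in $[0,1/18]$. Since
$0$ is an eigenvalue, $\lambda_{1}(\Gamma)>1/18$.

\emph{Absence of a frame.} Let $g_{n}(v)=\pm(2/3)^{|v|}$ on
$H_{n}^{\pm}$, and let $g_{n}=0$ elsewhere in $G$. Then
$$
\sum_{u\sim v}\left(g_{n}(v)-g_{n}(u)\right)=\frac{d(v)}{18}\,g_{n}(v),
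\qquad v\in V(G).
$$
Indeed, the left side is $g_{n}(v)$ times $\frac23$ at a root, times
$\frac23-\frac12$ at an inner vertex, and times $1-\frac12$ at a leaf,
while at a midpoint both sides vanish. Therefore
$f_{n}=\sqrt{d}\,g_{n}$ is a finitely supported eigenfunction of $\LL$
with eigenvalue $1/18$. It belongs to $PW_{1/18}(G)$, and
$$
\|f_{n}\|\geq1,\qquad
\sum_{u\in U}|f_{n}(u)|^{2}
=22\cdot2^{n}\cdot9\left(\frac49\right)^{n}
=198\left(\frac89\right)^{n}.
$$
Suppose that a frame with upper bound $B$ satisfies \eqref{rec}
pointwise. For $f_{n}$ the sum in \eqref{rec} is finite, so
$$
\|f_{n}\|^{2}=\sum_{u\in U}f_{n}(u)\langle\Theta_{u},f_{n}\rangle
\leq\left(198\,(8/9)^{n}B\right)^{1/2}\|f_{n}\|.
$$
For large $n$ this contradicts $\|f_{n}\|\geq1$.
\end{proof}

\end{document}
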